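\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}

\title{Random Cap Mechanism:\\ A General Solution to Robust Multilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An intermediary controls a transaction that involves $n$ privately informed traders, as in bilateral trade, the assembly of complementary inputs, or the supply of a public good. She knows that the marginal distributions of their values lie in a given convex compact set, and she knows nothing about correlation. I solve her maxmin profit problem for every $n$ and every such set. The solution is a \textit{random cap mechanism}: reports are capped at random levels, and trade occurs if their total score clears a random hurdle. Truthful reporting is a dominant strategy, and no Bayesian mechanism guarantees more when the traders' beliefs are unrestricted. For one buyer and one seller with arbitrary known marginals, posting a single pair of prices is exactly optimal. With three or more traders, even lotteries over posted prices can be strictly suboptimal. The results rest on a characterization: a nonnegative, nondecreasing function can be earned as ex-post profit if and only if its integral against one multivariate Pareto measure is at most one.
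\end{abstract}
\newpage

\section{Introduction}

A dealer earns her spread only if both the buyer and the seller agree to trade. A developer who assembles land needs every owner, and a private provider of a public good must cover one cost out of many contributions. Such an intermediary may have some data on each party, ranging from an average to a complete histogram. She seldom knows how the parties' values move together. Which trading rule gives her the best profit guarantee?

\citet{zhangA} answers this question for one buyer and one seller when only the two expectations are known. His random double auction, together with a logarithmic variant, is optimal among dominant-strategy mechanisms. The proof guesses a trading region and solves two integral equations on it. Three questions remain. What should the intermediary do if she knows more, for example higher moments or the entire marginal distributions? What changes with more than two traders? And does she lose anything by using dominant strategies?

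I answer all three. There are $n$ traders, and a transaction at value profile $v$ creates surplus $\sigma(v)=\sum_i v_i-c$. The intermediary's information is any convex compact set of profiles of marginal distributions. The main finding is that a \textit{random cap mechanism} is always maxmin (Theorem~\ref{t:main}). It has three steps.\\
\textbf{Step 0}: \textit{scores}. The intermediary announces a nondecreasing function $\alpha_i$ for each trader. The total score of a profile is $\ell(v)=\sum_i\alpha_i(v_i)$.\\
\textbf{Step 1}: \textit{random caps and hurdle}. She draws caps $x=(x_1,\dots,x_n)$ and a hurdle $y$ from the measure $\mu(dx)\,dy$ restricted to $0<y<\ell(x)$. Here $\mu$ is a Pareto measure that depends only on $n$ and $c$.\\
\textbf{Step 2}: \textit{threshold prices}. Reports above their caps are lowered to the caps. Trade occurs if the total score of the capped reports exceeds $y$. Each trader then pays the lowest report with which trade would still have occurred.

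The measure $\mu$ is determined by the property $\mu(\{v\ge p\})=1/\sigma(p)$. It is the many-trader counterpart of the equal-revenue distribution. Averaged over the draw in Step 1, the profit at \textit{every} profile $v$ equals $\max\{\ell(v),0\}$. The draw is possible when $\int\max\{\ell,0\}\,d\mu\le1$, and no dominant-strategy mechanism can earn this profit otherwise (Theorem~\ref{t:impl}). All the incentive constraints thus collapse into one budget constraint. The best guarantee is
\[
R=\min_{\pi}\ \sup_{U}\ \frac{\pi(U)}{\mu(U)},
\]
where $\pi$ ranges over the feasible joint distributions and $U$ over the upper sets of value profiles.

Dominant strategies turn out to cost nothing. If the intermediary is also ignorant of the traders' beliefs, then no mechanism guarantees more than $R$, even when she selects the equilibrium (Theorem~\ref{t:found}). This requires no regularity condition on the marginals.

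In bilateral trade the solution is especially simple. If the two marginals are known, then whatever their shape, it is optimal to post one price $p_B$ to the buyer and one price $p_S$ to the seller. The guarantee is
\[
\max_{p_S\le p_B}\ (p_B-p_S)\,\big[\Pr(v_S\le p_S)-\Pr(v_B<p_B)\big].
\]
If the marginals are only partly known, a lottery over such pairs is optimal (Theorem~\ref{t:posted}). Randomization in bilateral trade is therefore needed only to hedge against unknown marginals, never against unknown correlation. This conclusion is special to two traders. For one buyer and $n-1$ complementary sellers with known expectations, I give an explicit solution (Theorem~\ref{t:means}) and show that lotteries over posted prices can lose a factor approaching $n-1$.

After a review of the literature, Section~\ref{s:model} sets up the model and Section~\ref{s:prep} develops the tools. Section~\ref{s:main} contains the main results, Section~\ref{s:posted} studies posted prices, Section~\ref{s:ext} gives two extensions, and Section~\ref{s:end} concludes. Proofs are collected in the Appendix.

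\subsection{Related Literature}

The closest papers are \citet{zhangA,zhangB}. The first solves bilateral trade with known expectations. The second solves the supply of a costless public good with known expectations, for two agents and for $n$ agents whose expectations are equal and high. Their worst-case distributions are restrictions of $\mu$, and the idea of making the virtual surplus vanish below the top profile is theirs. I add the inversion formula of Lemma~\ref{l:inv}, which removes the need to guess a solution and covers all $n$ and all information about marginals. With one trader, \citet{carrasco} solve the problem under moment constraints. The measure $\mu$ belongs to the multivariate Pareto family of \citet{mardia}.

\citet{carroll} introduced robustness to correlation with known marginals, and showed that separate selling is optimal for a monopolist with one buyer and many goods. In auctions, \citet{kocyigit}, \citet{che}, \citet{heli} and \citet{zhangC} obtain exact optimality within restricted classes of mechanisms or under regularity conditions. \citet{malik} finds that a posted price maximizes the guaranteed \textit{gains from trade} under known marginals and exact budget balance. There, budget balance confines the designer to random posted prices \citep{hagerty}. A profit maximizer faces no such restriction, and at a known joint distribution she can often do strictly better than any posted prices. To my knowledge, Theorem~\ref{t:posted} is new.

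\citet{chung} and \citet{chenli} justify dominant strategies by ignorance of beliefs, for a known value distribution that satisfies a regularity condition. I use Chung and Ely's beliefs. I avoid regularity by splitting the marginals into regular components, in the spirit of the extremal markets of \citet{bbm}. \citet{bachrach} give a common-prior foundation for dominant strategies in auctions with known expected order statistics. \citet{brooksdu} study welfare guarantees for public goods under interdependent values and a common prior.

\section{Preliminaries}\label{s:model}

Trader $i\in\{1,\dots,n\}$ has a private value $v_i\in[0,1]$ for a transaction that costs the intermediary $c\in[0,n)$. Let $V=[0,1]^n$, $\one=(1,\dots,1)$, and
\[
\sigma(v)=\sum_iv_i-c,\qquad \bar\sigma=n-c,\qquad \Omega=\{v\in V:\sigma(v)>0\}.
\]
Profiles are ordered coordinatewise, $x\wedge v$ is the coordinatewise minimum, and $[p,\one]=\{v\in V:v\ge p\}$. An \textit{upper set} is a Borel set that contains $[v,\one]$ whenever it contains $v$. I write $\ind$ for indicators and $f^+$ for $\max\{f,0\}$.

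A mechanism consists of Borel functions $q:V\to[0,1]$ and $t_i:V\to\mathbb R$, the probability of trade and the payments. Let $\D$ be the set of mechanisms that are dominant-strategy incentive compatible and ex-post individually rational:
\[
v_iq(v)-t_i(v)\ \ge\ \max\{0,\ v_iq(v_i',v_{-i})-t_i(v_i',v_{-i})\}\qquad\text{for all } i,v,v_i'.
\]
The \textit{ex-post profit} is $t=\sum_it_i-cq$.

This describes a public good directly. It also describes one buyer who needs an input from each of $n-1$ sellers. Set $c=n-1$, let a seller with cost $s_j$ have value $v_j=1-s_j$, and let him receive $q-t_j$. The case $n=2$, $c=1$ is the model of \citet{zhangA}.

The intermediary knows that the profile of marginals $F=(F_1,\dots,F_n)$ belongs to a nonempty, convex, weakly compact set $\F\subset\Delta([0,1])^n$. Examples include a single profile, any collection of moment conditions, and Wasserstein balls around estimated marginals. A joint distribution is \textit{feasible} if its marginals lie in $\F$, and $\Pi$ is the set of feasible distributions. The \textit{profit guarantee} of a mechanism is $\inf_{\pi\in\Pi}\int t\,d\pi$. A mechanism is \textit{maxmin} if it maximizes this guarantee over $\D$.

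\section{Preparations for Main Results}\label{s:prep}

\subsection{Revenue Equivalence}

For a bounded Borel function $f$ on $V$, define
\[
\T f(v)=\sigma(v)f(v)-\sum_i\int_0^{v_i}f(s,v_{-i})\,ds .
\]
I use the following standard result.

\begin{proposition}[\citealp{myerson}]\label{p:rev}
In every mechanism in $\D$, $q$ is nondecreasing and
\begin{equation}\label{e:pay}
t_i(v)\le\int_0^{v_i}\big[q(v)-q(s,v_{-i})\big]\,ds .
\end{equation}
Hence $t\le\T q$. Conversely, any nondecreasing Borel $q:V\to[0,1]$, with the \textit{threshold payments} that make \eqref{e:pay} an equality, is a mechanism in $\D$ with $t=\T q$.
\end{proposition}

\subsection{Equal-Profit Measure}

Take the measure with density $n!\,\sigma(x)^{-n-1}$ on $\{x\in\mathbb R_+^n:x\wedge\one\in\Omega\}$. Its image under $x\mapsto x\wedge\one$ is the \textit{equal-profit measure} $\mu$. It is a $\sigma$-finite measure on $V$ that vanishes outside $\Omega$. Integrating one coordinate at a time gives
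\begin{equation}\label{e:box}
\mu([p,\one])=\frac1{\sigma(p)}\qquad\text{for every }p\in\Omega .
\end{equation}
For $L\subset\{1,\dots,n\}$, call $\{v:v_i<1\text{ exactly for }i\in L\}$ the \textit{face} $L$. On the part of this face in $\Omega$, $\mu$ has density $|L|!\,\sigma^{-|L|-1}$ with respect to $|L|$-dimensional Lebesgue measure. The only atom is at $\one$, and it has mass $1/\bar\sigma$.

Let $\U$ be the family of nonempty upper sets of finite measure. It includes $\{\sigma\ge s\}$ for $0<s\le\bar\sigma$. If $x\notin\Omega$, then \eqref{e:box} gives $\mu([x,\one])=\infty$. So $\mu(V)=\infty$, and every set in $\U$ lies in $\Omega$.

\begin{lemma}[Inversion]\label{l:inv}
(i) Let $g:V\to\mathbb R_+$ be Borel and nondecreasing, with $\int g\,d\mu<\infty$. Then
\[
q_g(v):=\int g(x\wedge v)\,\mu(dx)
\]
is nondecreasing, $q_g(\one)=\int g\,d\mu$, and $\T q_g=g$.\\
(ii) For every $U\in\U$ and every Borel $q:V\to[0,1]$,
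\[
\int_U\T q\,d\mu\le q(\one),
\]
with equality if $q$ vanishes outside $U$.
\end{lemma}

Part (ii) explains the name. Under the conditional distribution $\mu(\cdot\mid U)$, no mechanism in $\D$ earns more than $1/\mu(U)$. This profit is earned by every threshold-payment mechanism that trades only in $U$ and trades surely at $\one$.

\subsection{Implementable Profit Functions}

Let $g$ be as in Lemma~\ref{l:inv}(i), with $\int g\,d\mu\le1$. The \textit{random cap mechanism with target $g$} draws $(x,y)$ from $\mu(dx)\,dy$ restricted to $0<y<g(x)$. It trades if $g(x\wedge v)>y$, and charges threshold payments. With the remaining probability $1-\int g\,d\mu$, it does not trade. For each draw this is a deterministic mechanism in $\D$, and the overall probability of trade is $q_g(v)$.

\begin{theorem}\label{t:impl}
Let $g:V\to\mathbb R_+$ be Borel and nondecreasing. Some mechanism in $\D$ has $t\ge g$ everywhere if and only if $\int g\,d\mu\le1$. In that case the random cap mechanism with target $g$ has $t=g$.
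\end{theorem}

\section{Main Results}\label{s:main}

\subsection{General Information about Marginals}

A \textit{score} is a function $\ell(v)=\sum_i\alpha_i(v_i)$ with each $\alpha_i:[0,1]\to\mathbb R$ nondecreasing. Its expectation depends only on the marginals, and I denote it by $E_F\ell$. A score is \textit{affordable} if $\int\ell^+d\mu\le1$. Define
\begin{equation}\label{e:R}
R=\sup_{\ell\text{ affordable}}\ \inf_{F\in\F}\ E_F\ell .
\end{equation}
This is a concave program in $n$ functions of one variable.

\begin{theorem}\label{t:main}
(i) The supremum in \eqref{e:R} is attained by a score $\ell^*$. The random cap mechanism with target $(\ell^*)^+$ is maxmin, and its profit guarantee is $R$.\\
(ii) There is a distribution $\pi^*\in\Pi$ under which no mechanism in $\D$ earns more than $R$. If $R>0$, then $\pi^*$ can be obtained from $\mu(\cdot\mid U)$, for some $U\in\U$ with $\mu(U)=1/R$, by lowering each coordinate through a quantile transformation.\\
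(iii) The guarantee satisfies
\[
R=\min_{\pi\in\Pi}\ \sup_{U\in\U}\ \frac{\pi(U)}{\mu(U)} .
\]
\end{theorem}

The lower bound in (i) follows from Theorem~\ref{t:impl}. For the upper bound, think of $R\mu$ as a capacity. A separation argument shows that one unit of mass fits within this capacity with marginals that dominate some $F\in\F$. Pushing the mass upward as far as possible fills an upper set exactly, and Lemma~\ref{l:inv}(ii) then bounds the profit by $R$. Finally, lowering values coordinate by coordinate until the marginals equal $F$ cannot raise the optimal profit.

\begin{remark}
By (iii), the intermediary can guarantee a positive profit if and only if every feasible distribution gives positive probability to $\sigma>0$.
\end{remark}

\subsection{Beyond Dominant Strategies}

A \textit{type space} gives each trader a set of types. Each type has a value and a belief about the other traders' types. The type space also specifies the true distribution of type profiles, which the beliefs need not be derived from. It is \textit{feasible} if the true distribution of values lies in $\Pi$.

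A \textit{Bayesian mechanism} specifies a probability of trade and bounded payments as measurable functions of reported types. Under his own belief, each type must weakly prefer the truth to every other report and to a payoff of zero. By the revelation principle, this covers every equilibrium of every mechanism with bounded payments and voluntary participation. Profit is evaluated under the true distribution.

\begin{theorem}\label{t:found}
For every $\varepsilon>0$ there is a feasible type space in which no Bayesian mechanism earns more than $R+\varepsilon$.
\end{theorem}

The random cap mechanism earns at least $R$ in every feasible type space. It is therefore maxmin among all these mechanisms.

The proof cannot simply attach beliefs to $\pi^*$. The bound in Theorem~\ref{t:main}(ii) uses the monotonicity of $q$, which a Bayesian mechanism may violate. Instead, nature publicly draws a finite grid and then draws values from the equal-profit measure rounded to that grid. On each grid, the downward incentive constraints alone bound the profit. Linear programming duality shows that such components can reproduce the marginals of $\pi^*$ with almost no increase in profit.

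\subsection{Known Expectations}

Let $\F$ consist of all marginals with given expectations $M_i\in(0,1)$. The problem then has finitely many parameters for every $n$ and $c$. This includes the public good cases that \citet{zhangB} leaves unsolved.

\begin{corollary}\label{c:aff}
With known expectations, the score $\ell^*$ can be taken to be affine: $\ell^*(v)=\lambda\cdot v-K$ with $\lambda\ge0$.
\end{corollary}

For one buyer and $n-1$ complementary sellers, everything is explicit. Let $c=n-1$ and $\delta_i=1-M_i$. The expected surplus is $D=1-\sum_i\delta_i$. If $D\le0$, the point mass at the expectations shows that $R=0$. For $a\in(0,1)^n$, put
\[
h_a(v)=\sum_i\frac{1-v_i}{a_i},\qquad H(a)=\int_0^1\frac{ds}{\prod_j(1-sa_j)} .
\]

\begin{theorem}\label{t:means}
Let $c=n-1$ and $D>0$. There is $a\in(0,1)^n$ such that
\begin{equation}\label{e:a}
\delta_i=a_i^2\,\frac{\partial H(a)}{\partial a_i}\,\prod_j(1-a_j)\qquad\text{for all }i .
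\end{equation}
For any such $a$, the best guarantee is $R=\prod_j(1-a_j)$, and $\mu(\cdot\mid h_a\le1)$ is a worst-case distribution. A maxmin mechanism charges threshold payments, does not trade when $h_a(v)\ge1$, and otherwise trades with probability
\[
q^*(v)=\frac1{H(a)}\int_0^{1-h_a(v)}\frac{\sigma(v)^{n-1}}{\prod_j(\sigma(v)-ua_j)}\,du .
\]
\end{theorem}

\begin{remark}\label{r:sym}
Suppose that $n\ge2$ and the $\delta_i$ are equal. Then $a_i=1-r$ solves \eqref{e:a}, where $r\in(0,1)$ satisfies $(nr-r^n)/(n-1)=D$. The guarantee is $r^n$, and $q^*=(\sigma^{n-1}-r^{n-1})/(1-r^{n-1})$ for $\sigma\ge r$. For $n=2$ this is the random double auction. For $n=2$ and unequal $\delta_i$, writing $a=(1-r_1,r_2)$ gives the guarantee $r_1(1-r_2)$ of \citet[Theorem 2]{zhangA}.
\end{remark}

\section{Posted-Price Mechanisms}\label{s:posted}

The \textit{posted-price mechanism} $p\in V$ trades if $v\ge p$, in which case trader $i$ pays $p_i$. For $n=2$, define
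\[
b(F)=\max_{p\in V,\ \sigma(p)\ge0}\ \sigma(p)\,\big(F_1([p_1,1])+F_2([p_2,1])-1\big)^+ .
\]
The term in parentheses is the Fr\'echet lower bound on the probability that both traders accept. The maximum is attained because the objective is upper semicontinuous.

\begin{theorem}\label{t:posted}
Let $n=2$. For every $\F$, some lottery over posted prices and no trade is maxmin, and $R=\min_{F\in\F}b(F)$. If the marginals are known, so that $\F=\{F\}$, then any price pair that attains $b(F)$ is maxmin.
\end{theorem}

In bilateral trade, the substitution $p=(p_B,1-p_S)$ gives the formula in the introduction. For example, let the buyer's value be uniform on $[\frac12,1]$ and the seller's on $[0,\frac12]$. The prices $p_B=\frac58$ and $p_S=\frac38$ guarantee $\frac18$, and no mechanism guarantees more. Knowing only the two expectations would give $(1-1/\sqrt2)^2\approx0.086$.

The proof writes the positive part of a sum of two monotone functions as an integral of indicators of rectangles. This device is familiar from the theory of couplings dominated by a given measure (see \citealp{strassen}). It is not available for three summands, and the conclusion fails as well.

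\begin{proposition}\label{p:fail}
In the setting of Remark~\ref{r:sym}, no lottery over posted prices guarantees more than
\[
\frac{R}{(n-1)(1-D)^{n-1}} .
\]
\end{proposition}

For $n\ge3$ and small $D$, this bound is strictly below $R$.

\section{Extension and Discussion}\label{s:ext}

\subsection{Information about the Joint Distribution}

The method also applies to information about the joint distribution that takes the form of lower bounds. Call $\Pi\subset\Delta(V)$ \textit{upward closed} if it contains $\nu$ whenever, for some $\pi\in\Pi$, we have $\int f\,d\nu\ge\int f\,d\pi$ for all continuous nondecreasing $f$. Examples are lower bounds on the acceptance probabilities $\pi([p,\one])$ at prices tried in the past, and a lower bound on the expected gains from trade $\int\sigma^+d\pi$.\footnote{\citet{bachrach} cite recent work of Zhang on bilateral trade with known expected gains from trade. I claim no priority for that case.}

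\begin{theorem}\label{t:up}
Let $\Pi$ be nonempty, convex, weakly compact and upward closed. Then some random cap mechanism is maxmin, and its guarantee is $\min_{\pi\in\Pi}\sup_{U\in\U}\pi(U)/\mu(U)$. If this number is positive, some $\mu(\cdot\mid U)$ is a worst-case distribution.
\end{theorem}

\subsection{Information Design Problem}

Let a regulator choose the value distribution, after which the intermediary chooses a profit-maximizing mechanism in $\D$. The regulator maximizes the traders' total expected gain, and ties are broken in his favor. The function $K\mapsto\int(\sigma-K)^+d\mu$ decreases continuously from $\infty$ to $0$ on $(0,\bar\sigma]$. Let $K^*$ be the point at which it equals one.

\begin{proposition}\label{p:info}
The regulator's value is $K^*$, and $\mu(\cdot\mid\sigma\ge K^*)$ attains it. The minimax regret $\min_{\D}\sup_v[\sigma(v)^+-t(v)]$ also equals $K^*$. If $c=n-1$ and $n\ge2$, then $K^*=n^{-1/(n-1)}$.
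\end{proposition}

For $n=2$ this is the value $\frac12$ found by \citet{zhangA}. For $n=1$ and $c=0$ it is the value $1/e$ of \citet{schlag} and \citet{condorelli}.

\section{Concluding Remarks}\label{s:end}

When a single transaction involves all the traders, robust profit maximization reduces to choosing one score per trader under one budget constraint. The reduction holds for any number of traders and any convex compact set of marginals, and the resulting mechanism remains optimal when Bayesian mechanisms are allowed. In bilateral trade it gives an exact justification for posting a bid and an ask.

The analysis has two limits. The inversion formula relies on all traders sharing one probability of trade, so it does not cover buyers who compete for a good. Also, Theorem~\ref{t:found} uses beliefs that need not come from a common prior, and it makes no claim about an intermediary who is sure that the traders share one.

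\appendix

\section{Proofs for Section \ref{s:prep}}

\subsection{Proof of Lemma \ref{l:inv}}

The boxes $[p,\one]$ with $p\in\Omega$ are closed under intersection and generate the Borel sets of $\Omega$. Countably many of them cover $\Omega$. Hence two measures on $\Omega$ coincide if they are finite and equal on these boxes.

(i) The first two claims are immediate. Each nonempty set $\{g>y\}$ with $y>0$ belongs to $\U$, so $g$ vanishes outside $\Omega$. If $v\notin\Omega$, then $q_g$ vanishes at all profiles weakly below $v$, and $\T q_g(v)=0=g(v)$.

For $v\in V$, let $\mu_v$ be the image of $\mu$ under $x\mapsto x\wedge v$, restricted to $\Omega$. By \eqref{e:box}, $\mu_v([p,\one])=\ind\{v\ge p\}/\sigma(p)$ for $p\in\Omega$. I claim that for $v\in\Omega$,
\[
\sigma(v)\,\mu_v=\delta_v+\sum_i\int_0^{v_i}\mu_{(s,v_{-i})}\,ds ,
\]
where $\delta_v$ is the point mass at $v$. On a box $[p,\one]$, both sides vanish unless $v\ge p$. If $v\ge p$, they equal $\sigma(v)/\sigma(p)$ and $1+\sum_i(v_i-p_i)/\sigma(p)$, which agree. Integrating $g$ against this identity gives $\T q_g(v)=g(v)$.

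(ii) For Borel $B\subset\Omega$, let $\kappa_i(B)=\int\int_0^{v_i}\ind_B(s,v_{-i})\,ds\,\mu(dv)$. Then $\kappa_i([p,\one])=\int_{[p,\one]}(v_i-p_i)\,d\mu$. Since $\sigma(v)=\sigma(p)+\sum_i(v_i-p_i)$, equation \eqref{e:box} gives
\[
\int_{[p,\one]}\sigma\,d\mu=1+\sum_i\kappa_i([p,\one]).
\]
So $\sigma\,d\mu=\delta_{\one}+\sum_i\kappa_i$ on $\Omega$. Integrate $f=q\ind_U$ against this identity. All terms are finite because $\mu(U)<\infty$, and we get $\int\T f\,d\mu=q(\one)$. Because $U$ is an upper set, $\T f=0$ outside $U$. On $U$ we have $\T q\le\T f$, since $q=f$ there and $q\ge f$ everywhere. \qed

\subsection{Proof of Theorem \ref{t:impl}}

If $\int g\,d\mu\le1$, then $q_g$ is nondecreasing with values in $[0,1]$. Proposition~\ref{p:rev} and Lemma~\ref{l:inv}(i) give $t=g$. Conversely, suppose $g\le t\le\T q$. Lemma~\ref{l:inv}(ii) gives $\int_{\{\sigma\ge s\}}g\,d\mu\le1$ for all small $s>0$. Let $s\downarrow0$. \qed

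\section{Proofs for Section \ref{s:main}}

\subsection{Proof of Theorem \ref{t:main}}

\textit{Step 1: An optimal score exists.} The zero score shows that $R\ge0$, so scores with $\ell(\one)<0$ can be ignored. Write an affordable score as $\ell(v)=A-\sum_id_i(v_i)$, where $A=\ell(\one)$ and each $d_i$ is nonincreasing with $d_i(1)=0$. The atom of $\mu$ forces $A\le\bar\sigma$. Replacing $d_i$ by $\min\{d_i,A\}$ weakly raises $\ell$ and leaves $\ell^+$ unchanged. I may therefore assume
\begin{equation}\label{e:norm}
0\le d_i\le A\le\bar\sigma .
\end{equation}
In particular, $R\le\bar\sigma$.

By Helly's selection theorem, a maximizing sequence of such scores has a subsequence along which $A$ and all the $d_i$ converge pointwise. The limit $\ell^*$ is affordable by Fatou's lemma. By bounded convergence, $E_F\ell^*\ge R$ for every $F\in\F$. By Theorem~\ref{t:impl}, the random cap mechanism with target $(\ell^*)^+$ guarantees at least $R$.

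\medskip
\textit{Step 2: A dominating distribution fits within $R\mu$.} For $\gamma\ge0$, let $\N_\gamma$ be the set of probability measures $\nu$ on $V$ whose restriction to $\Omega$ is at most $\gamma\mu$. This set is convex. It is weakly compact, because the constraint can be tested against nonnegative continuous functions with compact support in $\Omega$. Let $\mathcal K_\gamma$ be the compact set of pairs $(\nu,F)\in\N_\gamma\times\F$ such that each marginal $\nu_i$ first-order stochastically dominates $F_i$. I show that $\mathcal K_R$ is nonempty.

Fix $\gamma>R$ and a continuous score $\ell$. Let $\theta=\inf\{y:\gamma\mu(\ell>y)\le1\}$, which is finite because $\mu(V)=\infty$. For every $\varepsilon>0$,
\[
\gamma\mu(\ell>\theta)\le1<\gamma\mu(\ell>\theta-\varepsilon).
\]
Hence some $\nu\in\N_\gamma$ equals $\gamma\mu$ on $\{\ell>\theta\}$ and puts its remaining mass on $\{\theta-\varepsilon<\ell\le\theta\}$. With $I=\int(\ell-\theta)^+d\mu<\infty$, this $\nu$ satisfies
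\[
\int\ell\,d\nu\ge\theta-\varepsilon+\gamma I .
\]
If $I>0$, then $(\ell-\theta)/I$ is affordable, so some $F\in\F$ has $E_F\ell\le\theta+\gamma I$. If $I=0$, the atom at $\one$ gives $\ell\le\ell(\one)\le\theta$, and the same inequality holds. Letting $\varepsilon\downarrow0$,
\[
\max_{(\nu,F)\in\N_\gamma\times\F}\Big[\int\ell\,d\nu-E_F\ell\Big]\ge0\qquad\text{for every continuous score }\ell .
\]
The bracket is affine and continuous in $(\nu,F)$ and in $\ell$. Both domains are convex, and the first is compact. By the minimax theorem of \citet{sion}, a single pair $(\nu,F)$ makes the bracket nonnegative for all continuous scores. This pair lies in $\mathcal K_\gamma$. The sets $\mathcal K_\gamma$ with $\gamma>R$ are nested, compact and nonempty, so their intersection $\mathcal K_R$ is nonempty.

\medskip
\textit{Step 3: If $R>0$, this distribution can be chosen to fill an upper set.} Choose $(\nu,F)\in\mathcal K_R$ to maximize $\int\sigma\,d\nu$. Let $\zeta=R\mu-\nu|_\Omega$ be the unused capacity, and let
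\[
U=\{x\in V:\zeta([x,\one])=0\}.
\]
This is an upper set. It lies in $\Omega$, because $\zeta([x,\one])=\infty$ for $x\notin\Omega$.

First, I show that $\nu(U)=1$. Take a measure $\zeta'\le\zeta$ with total mass at most one and the same null sets as $\zeta$. Let $\chi$ be the restriction of $\nu\otimes\zeta'$ to $\{(x,y):x\le y\}$. Its marginals satisfy $\chi_1\le\nu$ and $\chi_2\le\zeta$. So $\nu-\chi_1+\chi_2$ belongs to $\N_R$, and it is obtained from $\nu$ by moving mass upward. By maximality, $\chi$ is concentrated on $\{x=y\}$.

Suppose that $\nu(U)<1$. Then $\chi\ne0$, so $\zeta$ has an atom, which can only be at $\one$. Since $\chi$ has no mass off the diagonal, $\nu$ must be the point mass at $\one$. Then $\zeta(\{\one\})=R/\bar\sigma-1\le0$, a contradiction.

Second, I show that $\zeta(U)=0$. Let $U_0$ be the union of the boxes $[p,\one]$ over rational $p\in U$. Then $\zeta(U_0)=0$, and $\one\in U_0$. Fix a face $L\ne\emptyset$, and let $e_L$ be the indicator vector of $L$. Suppose that $x$ and $x+se_L$, with $s>0$, are points of $U$ on this face. A rational point lies between them, so $x+se_L\in U_0$. Thus each line in direction $e_L$ meets $U\setminus U_0$ in at most one point of the face. By Fubini's theorem, $\mu(U\setminus U_0)=0$, and so $\zeta(U)=0$.

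Together, these two facts give $\nu=R\mu|_U$ and $\mu(U)=1/R$.

\medskip
\textit{Step 4: The worst-case distribution.} Take $(\nu,F)$ from Step 3 if $R>0$, and any pair in $\mathcal K_0$ if $R=0$. With $F_i^{-1}(z)=\min\{s\in[0,1]:F_i([0,s])\ge z\}$, define
\[
\tau_i(s,w_i)=F_i^{-1}\big(\nu_i([0,s))+w_i\,\nu_i(\{s\})\big),\qquad s,w_i\in[0,1].
\]
This function is nondecreasing in $s$. It satisfies $\tau_i(s,w_i)\le s$, because $F_i([0,s])\ge\nu_i([0,s])$. Let $X\sim\nu$, and let $W$ be independent of $X$ and uniform on $[0,1]^n$. Then $\nu_i([0,X_i))+W_i\nu_i(\{X_i\})$ is uniform, so $\tau_i(X_i,W_i)$ has law $F_i$. The law $\pi^*$ of $\tau(X,W)$ is therefore feasible.

Fix a mechanism in $\D$ and a value $w$ of $W$. Put $\tilde q(x)=q(\tau(x,w))$, which is nondecreasing in $x$, and let $v=\tau(x,w)$. Since $\tau_i(s,w_i)\le s$, we have $q(s,v_{-i})\ge\tilde q(s,x_{-i})$. By \eqref{e:pay} and $v_i\le x_i$,
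\[
t_i(v)\le\int_0^{v_i}\big[\tilde q(x)-\tilde q(s,x_{-i})\big]ds\le\int_0^{x_i}\big[\tilde q(x)-\tilde q(s,x_{-i})\big]ds .
\]
Hence $t(\tau(x,w))\le\T\tilde q(x)$. If $R>0$, Lemma~\ref{l:inv}(ii) gives $\int\T\tilde q\,d\nu\le R$. If $R=0$, then $\nu(\Omega)=0$, and $\T\tilde q\le0$ outside $\Omega$. Averaging over $w$ gives $\int t\,d\pi^*\le R$. With Step 1, this proves (i) and (ii).

\medskip
\textit{Step 5: The formula.} For each $U\in\U$, Theorem~\ref{t:impl} gives a mechanism with profit $\ind_U/\mu(U)$. By (ii), $\pi^*(U)/\mu(U)\le R$. Conversely, let $g=(\ell^*)^+$ and $\pi\in\Pi$. Then
\[
R\le\int_0^\infty\pi(g>y)\,dy\le\sup_{U\in\U}\frac{\pi(U)}{\mu(U)}\int_0^\infty\mu(g>y)\,dy\le\sup_{U\in\U}\frac{\pi(U)}{\mu(U)} .
\]
This proves (iii). \qed

\subsection{Proof of Theorem \ref{t:found}}

Let $F$ be the profile of marginals of $\pi^*$. Fix an integer $m\ge1$, and put $\eta=1/m$ and $\Gamma=\{0,\eta^2,2\eta^2,\dots,1\}$. For a finite product set $S\subset V$, write $\lfloor v\rfloor_S$ for $v$ rounded down to $S$ in each coordinate, when this is possible. I use the same notation for a single coordinate. Let $\hat F_i$ be the law of $\lfloor v_i\rfloor_\Gamma$ under $F_i$. I construct a feasible type space in which every Bayesian mechanism earns at most $R+3n\eta$.

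\medskip
\textit{Step 1: Components.} I use finitely many measures $\rho_\omega$ on $\Gamma^n$, called components, of two kinds.
\begin{itemize}
\item A \textit{null component} is a unit point mass at some $z\in\Gamma^n$ with $\sigma(z)\le0$.
\item A \textit{regular component} is given by $S=\prod_iS_i$, where the points of $S_i\subset\Gamma$ are at least $\eta$ apart, and a nonempty set $Z\subset S\cap\Omega$ that is an upper subset of $S$. Let $U_\omega=\bigcup_{z\in Z}[z,\one]\in\U$. The component is the image of $\mu|_{U_\omega}$ under $\lfloor\cdot\rfloor_S$. Its support is $Z$, and its mass is $\mu(U_\omega)$.
\end{itemize}
Consider the following finite linear program. Choose weights $\lambda_\omega\ge0$ so that $\sum_\omega\lambda_\omega\rho_\omega$ has marginals $\hat F_i$, and minimize the total weight on regular components. The program is feasible, because every point mass on $\Gamma^n$ is a multiple of a component. Its dual maximizes $E_{\hat F}\ell$ over $\ell(z)=\sum_i\alpha_i(z_i)$, with arbitrary $\alpha_i:\Gamma\to\mathbb R$, subject to
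\begin{equation}\label{e:dual}
\ell\le0\ \text{ on }\Gamma^n\setminus\Omega,\qquad\int\ell\,d\rho_\omega\le1\ \text{ for all regular }\omega .
\end{equation}

\medskip
\textit{Step 2: The value of the program is at most $R+n\eta$.} Let $\ell$ satisfy \eqref{e:dual}. For each $i$, let $s^1$ maximize $\alpha_i$ on $\Gamma$. As long as $s^k\ge\eta$, let $s^{k+1}$ maximize $\alpha_i$ on $\Gamma\cap[0,s^k-\eta]$. Let $S_i=\{s^1,s^2,\dots\}$. These points are at least $\eta$ apart, the smallest is below $\eta$, and $\alpha_i$ is nondecreasing on $S_i$.

For $v\in V$, put $v_i'=\min\{v_i+\eta,1\}$. Then
\begin{equation}\label{e:greedy}
\alpha_i(\lfloor v_i'\rfloor_{S_i})\ge\alpha_i(\lfloor v_i\rfloor_\Gamma).
\end{equation}
This is clear if $v_i'\ge s^1$. Otherwise $s^{k+1}\le v_i+\eta<s^k$ for some $k$, and \eqref{e:greedy} follows from the choice of $s^{k+1}$.

Let $g(v)=\ell(\lfloor v\rfloor_S)^+$ where the rounding is defined, and $g(v)=0$ elsewhere. This function is nondecreasing. By \eqref{e:dual}, the set $Z=\{z\in S:\ell(z)>0\}$ lies in $\Omega$, and $\int g\,d\mu\le1$. Consider the trading rule $v\mapsto q_g(v')$ with threshold payments. Trader $i$ pays
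\[
\int_\eta^{v_i+\eta}\big[q_g(v')-q_g(\min\{s,1\},v'_{-i})\big]ds\ \ge\ \int_0^{v_i'}\big[q_g(v')-q_g(s,v'_{-i})\big]ds-\eta .
\]
The profit at $v$ is thus at least $g(v')-n\eta$, which by \eqref{e:greedy} is at least $\ell(\lfloor v\rfloor_{\Gamma^n})-n\eta$. Under $\pi^*$ this mechanism earns at most $R$. Hence $E_{\hat F}\ell\le R+n\eta$. By linear programming duality, there are feasible weights whose total on regular components is at most $R+n\eta$.

\medskip
\textit{Step 3: The type space.} Draw a component $\omega$ with probability $\lambda_\omega\rho_\omega(V)$. Draw $X$ from the normalized measure $\bar\rho_\omega=\rho_\omega/\rho_\omega(V)$. Then, independently across traders, draw $v_i$ from $F_i$ conditioned on $\lfloor v_i\rfloor_\Gamma=X_i$. The values have marginals $F$, so their distribution is feasible.

The type of trader $i$ is $(\omega,X_i,v_i)$. If $X_i=z$, he believes that the other traders have the same $\omega$, that $X_{-i}$ has its law under $\bar\rho_\omega(\cdot\mid X_i\ge z)$, and that their values are drawn from $X_{-i}$ as above.

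\medskip
\textit{Step 4: Profit in one component.} Fix a Bayesian mechanism and a component $\omega$ of positive probability. If $\omega$ is null, then beliefs are correct and $\sigma(v)\le n\eta^2$. Participation bounds the expected profit by $n\eta^2$.

Now let $\omega$ be regular. Deleting unused points, I may assume that $S_i$ is the support of $X_i$. List it as $z^1<\dots<z^K$, where $K\le m+1$. For $x\in S$, let $Q(x)$ and $P_i(x)$ be the probability of trade and the payment of trader $i$, averaged over values drawn from $x$ as in Step 3. Set $Q(z^0,\cdot)=P_i(z^0,\cdot)=0$.

A type with $X_i=z^k$ has a value in $[z^k,z^k+\eta^2]$. He does not gain by imitating a randomly drawn type with $X_i=z^{k-1}$, or by staying out if $k=1$. Average this constraint over his value and multiply it by $\bar\rho_\omega(X_i\ge z^k)$. With expectations taken under $\bar\rho_\omega$, this gives
\begin{multline*}
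E\Big[\ind\{X_i\ge z^k\}\big(P_i(z^k,X_{-i})-P_i(z^{k-1},X_{-i})\big)\Big]\\
\le E\Big[\ind\{X_i\ge z^k\}\,z^k\big(Q(z^k,X_{-i})-Q(z^{k-1},X_{-i})\big)\Big]+\eta^2 .
\end{multline*}
Extend $Q$ to $V$ by $Q(v)=Q(\lfloor v\rfloor_S)$, and by zero where the rounding is undefined. Summing the inequalities over $k$, and summing by parts, gives
\[
E\,P_i(X)\le E\Big[X_iQ(X)-\int_0^{X_i}Q(s,X_{-i})\,ds\Big]+(m+1)\eta^2 .
\]
So the expected profit given $\omega$ is at most $E\,\T Q(X)+2n\eta$.

Moving $v$ within a rounding cell changes the two terms of $\T Q$ by the same amount. Hence $\T Q(v)=\T Q(\lfloor v\rfloor_S)$ on $U_\omega$. Lemma~\ref{l:inv}(ii), which does not require $Q$ to be monotone, now gives
\[
E\,\T Q(X)=\frac1{\mu(U_\omega)}\int_{U_\omega}\T Q\,d\mu\le\frac1{\mu(U_\omega)} .
\]
The regular component $\omega$ has probability $\lambda_\omega\mu(U_\omega)$. The overall expected profit is therefore at most
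\[
\sum_{\omega\text{ regular}}\lambda_\omega+2n\eta\le R+3n\eta .
\]
Taking $m$ large proves the theorem. \qed

\subsection{Proof of Corollary \ref{c:aff}}

Let $\sum_i\alpha_i$ be an optimal score. Let $\check\alpha_i(s)$ be the infimum of $\int\alpha_i\,dG$ over distributions $G$ on $[0,1]$ with mean $s$. This function is convex and lies below $\alpha_i$. It is nondecreasing, because scaling a random variable down cannot raise the expectation of $\alpha_i$. So it has a supporting line at $M_i$ with nonnegative slope. Replacing each $\alpha_i$ by this line preserves affordability and leaves the objective in \eqref{e:R} equal to $\sum_i\check\alpha_i(M_i)=R$. \qed

\subsection{Proof of Theorem \ref{t:means}}

\textit{Step 1: The measure of a simplex.} Let $v\in\Omega$ and $0<b_i<\sigma(v)$. Since $c=n-1$, we have $\sigma(v)\le v_i$. So the simplex $B=\{v-y:y\ge0,\ \sum_iy_i/b_i\le1\}$ lies in $\Omega$. I claim that
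\begin{equation}\label{e:simplex}
\mu_v(B)=\frac{\sigma(v)^{n-1}}{\prod_i(\sigma(v)-b_i)} .
\end{equation}
For positive $A_0,\dots,A_k$, we have the classical identity
\[
k!\int\Big(\sum_{j=0}^kz_jA_j\Big)^{-k-1}dz_1\cdots dz_k=\prod_{j=0}^k\frac1{A_j},
\]
where the integral is over $z\ge0$ with $\sum_{j=0}^kz_j=1$. It follows by substituting $u=sz$ in $\int_{\mathbb R_+^{k+1}}e^{-A\cdot u}du$.

On the part of $B$ where $y_i>0$ exactly for $i\in L$, the measure $\mu_v$ has density $|L|!\,(\sigma(v)-\sum_iy_i)^{-|L|-1}$. Put $y_i=b_iz_i$. By the identity, this part has measure $\sigma(v)^{-1}\prod_{i\in L}b_i/(\sigma(v)-b_i)$. Summing over $L$ proves \eqref{e:simplex}.

Let $U_a=\{h_a\le1\}$. Applying \eqref{e:simplex} with $v=\one$ and $b=sa$ gives
\[
\mu(U_a)=\prod_j\frac1{1-a_j},\qquad\int(1-h_a)^+d\mu=H(a).
\]
Since $\mu(h_a=1)=0$, differentiating under the integral gives
\begin{equation}\label{e:dH}
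a_i^2\,\frac{\partial H}{\partial a_i}=\int_{U_a}(1-v_i)\,d\mu .
\end{equation}

\medskip
\textit{Step 2: Equation \eqref{e:a} has a solution.} Let $\phi(a)=(1-\sum_i\delta_i/a_i)/H(a)$ on $(0,1)^n$. This function is positive near $\one$ because $D>0$. It is negative if some $a_i<\delta_i$. It is at most $1/H(a)$, which tends to zero as $\max_ia_i\to1$. So $\phi$ has an interior maximizer $a$, with $\phi(a)>0$.

By \eqref{e:dH}, the first-order conditions are $\delta_i=\phi(a)\int_{U_a}(1-v_i)\,d\mu$. Dividing by $a_i$ and summing gives
\[
1-\phi(a)H(a)=\phi(a)\int_{U_a}h_a\,d\mu=\phi(a)\big(\mu(U_a)-H(a)\big).
\]
Hence $\phi(a)=1/\mu(U_a)$, and the first-order conditions become \eqref{e:a}.

\medskip
\textit{Step 3: A saddle point.} Let $a$ solve \eqref{e:a}. By \eqref{e:dH}, the distribution $\mu(\cdot\mid U_a)$ is feasible. By Lemma~\ref{l:inv}(ii), no mechanism in $\D$ earns more than $1/\mu(U_a)$ under it.

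The affine score $\ell=(1-h_a)/H(a)$ is affordable. Its expectation is the same under all feasible distributions, and it equals $1/\mu(U_a)$ under $\mu(\cdot\mid U_a)$. So the random cap mechanism with target $\ell^+$ is maxmin. If $h_a(v)<1$, its trading rule is
\[
\frac1{H(a)}\int_0^{1-h_a(v)}\mu_v\Big(\Big\{v-y:y\ge0,\ \sum_iy_i/a_i\le u\Big\}\Big)\,du .
\]
In this range, $ua_i<\sigma(v)$, because $\sigma(v)\ge1-h_a(v)\max_ja_j$ and $\max_ja_j<1$. Equation \eqref{e:simplex} with $b=ua$ gives $q^*$. \qed

\section{Proofs for Section \ref{s:posted}}

\subsection{Proof of Theorem \ref{t:posted}}

Under any joint distribution with marginals $F$, a price pair that attains $b(F)$ earns at least $b(F)$. Applied to $\pi^*$, this shows that the marginals $F^*$ of $\pi^*$ satisfy $b(F^*)\le R$. If $R=0$, all the claims follow.

Suppose that $R>0$. Write $\ell^*=A-d_1-d_2$ as in \eqref{e:norm}. For $0<y<A$, the sets
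\[
I_1(y)=\{s:d_1(s)<y\},\qquad I_2(y)=\{s:d_2(s)\le A-y\}
\]
are intervals containing $1$. Let $p_i(y)$ be their left endpoints. Direct integration gives
\begin{align*}
\ell^*(v)^+&=\int_0^A\ind\{v_1\in I_1(y)\}\,\ind\{v_2\in I_2(y)\}\,dy,\\
\ell^*(v)&=\int_0^A\big[\ind\{v_1\in I_1(y)\}+\ind\{v_2\in I_2(y)\}-1\big]\,dy .
\end{align*}
The rectangle $I_1(y)\times I_2(y)$ differs from $[p(y),\one]$ by a $\mu$-null set. Affordability and \eqref{e:box} therefore imply that $\sigma(p(y))>0$ for almost every $y$, and that
\[
\int_0^A\frac{dy}{\sigma(p(y))}\le1 .
\]
Draw $y$ with density $1/\sigma(p(y))$ and post $p(y)$. With the remaining probability, do not trade. The profit at $v$ is $\int_0^A\ind\{v\ge p(y)\}\,dy\ge\ell^*(v)^+$, so this lottery is maxmin.

Finally, for every $F\in\F$,
\[
R\le E_F\ell^*=\int_0^A\big[F_1(I_1(y))+F_2(I_2(y))-1\big]dy\le\int_0^A\frac{b(F)}{\sigma(p(y))}\,dy\le b(F).
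\]
Hence $R=\min_{F\in\F}b(F)$. The last claim follows from the first sentence of the proof. \qed

\subsection{Proof of Proposition \ref{p:fail}}

Let $\one-v$ be uniform on the simplex $\{w\ge0:\sum_iw_i=1-D\}$. This distribution is feasible. Prices $p$ earn a positive profit only if $s=\sigma(p)$ lies in $(0,D)$. They are accepted only when $v-p$ lies in the simplex $\{u\ge0:\sum_iu_i=D-s\}$. Comparing volumes, this has probability at most $((D-s)/(1-D))^{n-1}$. The profit is therefore at most
\[
\max_{0\le s\le D}\frac{s(D-s)^{n-1}}{(1-D)^{n-1}}=\frac{((n-1)D/n)^n}{(n-1)(1-D)^{n-1}} .
\]
By Remark~\ref{r:sym}, $r\ge(n-1)D/n$ and $R=r^n$. \qed

\section{Proofs for Section \ref{s:ext}}

\subsection{Proof of Theorem \ref{t:up}}

Redefine $R$ as the supremum of $\inf_{\pi\in\Pi}\int g\,d\pi$ over Borel nondecreasing $g\ge0$ with $\int g\,d\mu\le1$. Every such $g$ is at most $\bar\sigma$, so a maximizing sequence is bounded in $L^2(\mu)$. By weak compactness and Mazur's lemma, there are convex combinations $g_k$ of its tails that converge $\mu$-almost everywhere. The pointwise upper limit $g=\limsup_kg_k$ is Borel and nondecreasing. Fatou's lemma gives $\int g\,d\mu\le1$, and its reverse form gives $\int g\,d\pi\ge R$ for all $\pi\in\Pi$. So the random cap mechanism with target $g$ guarantees $R$.

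Now repeat Step 2 of the proof of Theorem~\ref{t:main}, with $\Pi$ in place of $\F$ and all continuous nondecreasing functions in place of continuous scores. This yields $\nu\in\N_R$ that dominates some $\pi\in\Pi$, and hence $\nu\in\Pi$. If $R=0$, then $\nu(\Omega)=0$ and no mechanism earns a positive profit under $\nu$. If $R>0$, apply Step 3 to the compact set $\N_R\cap\Pi$. Moving mass upward preserves membership in $\Pi$, so we obtain $\mu(\cdot\mid U)\in\Pi$ with $\mu(U)=1/R$. Lemma~\ref{l:inv}(ii) gives the upper bound, and Step 5 gives the formula. \qed

\subsection{Proof of Proposition \ref{p:info}}

By Theorem~\ref{t:impl}, some mechanism has $t=(\sigma-K^*)^+\ge\sigma^+-K^*$. So the minimax regret is at most $K^*$. It also follows that, under any distribution, a profit-maximizing mechanism leaves at most $K^*$ to the traders.

Let $U=\{\sigma\ge K^*\}$. Under $\mu(\cdot\mid U)$, the expected surplus is $K^*+1/\mu(U)$. By Lemma~\ref{l:inv}(ii), no mechanism in $\D$ earns more than $1/\mu(U)$, so the regret is at least $K^*$. The rule $q=\ind_U$ with threshold payments earns exactly $1/\mu(U)$ and realizes the whole surplus. It leaves $K^*$ to the traders.

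If $c=n-1$, then \eqref{e:simplex} gives $\mu(\sigma\ge s)=s^{-n}$. Solving $\int_{K^*}^1s^{-n}ds=1$ gives $K^*=n^{-1/(n-1)}$. \qed

\begin{thebibliography}{99}

\bibitem[Bachrach et al.(2026)]{bachrach}
Bachrach, N., Chen, Y.-C., Talgam-Cohen, I., Yang, X., and Zhang, W. (2026). Revenue guarantee equivalence between dominant-strategy and Bayesian mechanisms. arXiv:2610.29208.

\bibitem[Bergemann et al.(2015)]{bbm}
Bergemann, D., Brooks, B., and Morris, S. (2015). The limits of price discrimination. \textit{American Economic Review}, 105, 921--957.

\bibitem[Bergemann and Schlag(2008)]{schlag}
Bergemann, D. and Schlag, K. (2008). Pricing without priors. \textit{Journal of the European Economic Association}, 6, 560--569.

\bibitem[Brooks and Du(2023)]{brooksdu}
Brooks, B. and Du, S. (2023). Robust mechanisms for the financing of public goods. Working paper.

\bibitem[Carrasco et al.(2018)]{carrasco}
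Carrasco, V., Farinha Luz, V., Kos, N., Messner, M., Monteiro, P., and Moreira, H. (2018). Optimal selling mechanisms under moment conditions. \textit{Journal of Economic Theory}, 177, 245--279.

\bibitem[Carroll(2017)]{carroll}
Carroll, G. (2017). Robustness and separation in multidimensional screening. \textit{Econometrica}, 85, 453--488.

\bibitem[Che(2022)]{che}
Che, E. (2022). Distributionally robust optimal auction design under mean constraints. arXiv:1911.07103.

\bibitem[Chen and Li(2018)]{chenli}
Chen, Y.-C. and Li, J. (2018). Revisiting the foundations of dominant-strategy mechanisms. \textit{Journal of Economic Theory}, 178, 294--317.

\bibitem[Chung and Ely(2007)]{chung}
Chung, K.-S. and Ely, J. (2007). Foundations of dominant-strategy mechanisms. \textit{Review of Economic Studies}, 74, 447--476.

\bibitem[Condorelli and Szentes(2020)]{condorelli}
Condorelli, D. and Szentes, B. (2020). Information design in the holdup problem. \textit{Journal of Political Economy}, 128, 681--709.

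\bibitem[Hagerty and Rogerson(1987)]{hagerty}
Hagerty, K. and Rogerson, W. (1987). Robust trading mechanisms. \textit{Journal of Economic Theory}, 42, 94--107.

\bibitem[He and Li(2022)]{heli}
He, W. and Li, J. (2022). Correlation-robust auction design. \textit{Journal of Economic Theory}, 200.

\bibitem[Ko\c{c}yi\u{g}it et al.(2020)]{kocyigit}
Ko\c{c}yi\u{g}it, \c{C}., Iyengar, G., Kuhn, D., and Wiesemann, W. (2020). Distributionally robust mechanism design. \textit{Management Science}, 66, 159--189.

\bibitem[Malik(2022)]{malik}
Malik, K. (2022). Optimal robust mechanism in bilateral trading. arXiv:2212.14367.

\bibitem[Mardia(1962)]{mardia}
Mardia, K. (1962). Multivariate Pareto distributions. \textit{Annals of Mathematical Statistics}, 33, 1008--1015.

\bibitem[Myerson(1981)]{myerson}
Myerson, R. (1981). Optimal auction design. \textit{Mathematics of Operations Research}, 6, 58--73.

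\bibitem[Sion(1958)]{sion}
Sion, M. (1958). On general minimax theorems. \textit{Pacific Journal of Mathematics}, 8, 171--176.

\bibitem[Strassen(1965)]{strassen}
Strassen, V. (1965). The existence of probability measures with given marginals. \textit{Annals of Mathematical Statistics}, 36, 423--439.

\bibitem[Zhang(2021)]{zhangC}
Zhang, W. (2021). Correlation-robust optimal auctions. Working paper.

\bibitem[Zhang(2022a)]{zhangA}
Zhang, W. (2022a). Random double auction: A robust bilateral trading mechanism. arXiv:2105.05427.

\bibitem[Zhang(2022b)]{zhangB}
Zhang, W. (2022b). Robust private supply of a public good. arXiv:2201.00923.

\end{thebibliography}

\end{document}
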